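\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\de}{{\rm d}}
\newcommand{\x}{{\bf x}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Data without regular $1/2$-harmonic extension]{Topologically trivial data without regular $1/2$-harmonic extension}
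\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $1/2$-harmonic maps from the unit disc into $\Sp^1$. We construct an open set of smooth exterior data of degree zero for which this problem has no continuous solution, of any energy and with or without symmetry. This gives a negative answer to the $H^{1/2}$ form of R.~Schoen's question on regular harmonic extensions. The proof rests on a local obstruction to bubbling: smooth $1/2$-harmonic maps can concentrate one bubble along a line only if the derivative of the limiting phase across the line does not exceed the Lagrange multiplier of the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of $1/2$-harmonic maps began with the work of F.~Da Lio \& T.~Rivi\`ere \cite{DR1,DR2}, who proved their smoothness in dimension one. In higher dimensions singularities occur, and partial regularity is known for stationary or minimizing maps \cite{MS,Sch}. This article deals with maps from the plane into the circle $\Sp^1\subset\C$, and with the existence of solutions that have no singularity at all. We first fix the setting.

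For a bounded open set $\Omega\subset\R^2$, let
$$\cE(u,\Omega):=\frac{1}{8\pi}\iint_{(\R^2\times\R^2)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^3}\,\de x\de y\,,$$
and let $\widehat H^{1/2}(\Omega;\Sp^1)$ be the class of maps $u:\R^2\to\Sp^1$ for which this energy is finite. Such a map is $1/2$-harmonic in $\Omega$ if it is a weak solution of
\begin{equation}\label{eq}
\Lambda u=\lambda_u u\quad\text{in $\Omega$}\,,\qquad \lambda_u(x):=\frac1{4\pi}\int_{\R^2}\frac{|u(x)-u(y)|^2}{|x-y|^3}\,\de y\,,
\end{equation}
where $\Lambda:=(-\Delta)^{\frac12}$. In the Dirichlet problem on the unit disc $\D$, the values of $u$ are prescribed in $\R^2\setminus\D$.

\begin{definition}\label{defreg}
Let $g:\R^2\to\Sp^1$ be continuous. A \emph{regular $1/2$-harmonic extension} of $g$ is a map $u\in\widehat H^{1/2}(\D;\Sp^1)$ which is continuous in $\R^2$, smooth and $1/2$-harmonic in $\D$, and equal to $g$ in $\R^2\setminus\D$.
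\end{definition}

Smoothness in $\D$ is in fact a consequence of continuity, see \cite{GJ,Sch}. An obvious necessary condition is that the exterior datum have degree zero on $\partial\D$. V.~Millot \& M.~Pegon \cite{MP} proved that every interior singularity of a minimizer has degree $\pm1$, and that minimizers with values in higher dimensional spheres are smooth in $\D$. Thus the singularities of minimizers are all topological, and it is natural to ask whether the degree is the only obstruction to a regular solution.

For classical harmonic maps this is a well known question of R.~Schoen: does every smooth map $\Sp^2\to\Sp^2$ of degree zero have a smooth harmonic extension to the ball? See \cite{Br,Ha}. Minimizers do not answer it, because they may be singular for such data \cite{HL}. The relaxed energies of \cite{BBC,GMS} were introduced to attack it, and their $H^{1/2}$ counterpart was studied in \cite{MPi}. In axially symmetric classes, minimizers of the relaxed energy can be singular or carry a concentrated part \cite{HLP,Mar}, but this says nothing about solutions without symmetry. To our knowledge the question has remained open in both settings. Our main result answers it for $1/2$-harmonic maps.

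\begin{theorem}\label{main1}
There exist $G_0\in C^\infty_c(\R^2;\R)$ and $\kappa>0$ with the following property. If $G:\R^2\to\R$ satisfies $\|G-G_0\|_{C^3(\R^2)}\leq\kappa$, then $g=e^{iG}$ has no regular $1/2$-harmonic extension.
\end{theorem}

The theorem excludes all critical points, with no assumption of minimality, stability, symmetry or bounded energy. The failure also persists under perturbation of the datum.

The reason for it is a local restriction on the way smooth solutions can concentrate energy. Let $u^\e$ be the harmonic extension of $u$ to $\R^3_+$, and set $J(U):=\partial_1U\wedge\partial_3U$. The basic bubble is the Blaschke factor $(x_1-i\mu)/(x_1+i\mu)$. It describes a wall of thickness $\mu$ along the line $\Gamma:=\{x_1=x_3=0\}$, across which the phase increases by $2\pi$. As $\mu\to0$, both the energy density and the Jacobian $J$ of its extension converge to $\pi\mathcal H^1_{|\Gamma}$.

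\begin{theorem}\label{main2}
Let $u,u_k:\R^2\to\Sp^1$ be smooth and $1/2$-harmonic in a fixed disc centered at the origin. Assume that, in a neighborhood of the origin in $\overline{\R^3_+}$, we have $u_k^\e\to u^\e$ in $L^2$ and
$$\tfrac12|\nabla(u_k^\e-u^\e)|^2\,\de\x\rightharpoonup\pi\mathcal H^1_{|\Gamma}\,,\qquad J(u_k^\e-u^\e)\,\de\x\rightharpoonup\pi\mathcal H^1_{|\Gamma}$$
as measures. Then
\begin{equation}\label{obstruction}
u\wedge\partial_1u\leq\lambda_u\quad\text{at the origin}\,.
\end{equation}
\end{theorem}

This inequality is sharp. If $u$ is a Blaschke product of $x_1$, equality holds, and multiplying $u$ by the basic bubble gives a sequence as in the theorem.

The following formal computation explains both results, although it is not used in the proofs. Put $b=u\wedge\partial_1u$ and $\ell=\lambda_u$. A wall of slowly varying thickness $\mu(t)$ inserted in $u$ costs approximately
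$$\int\Big(\pi+2\pi(b-\ell)\mu+c\,|\log\mu|\,|\mu'|^2\Big)\,\de t\,.$$
Since $\mu\geq0$, this is an obstacle problem when $b>\ell$. A wall which is thin at both ends must then have zero thickness in the middle, which is impossible for a smooth map. The sign constraint comes from the rigidity of bubbles on the line. A classical bubble $\R^2\to\Sp^2$ can be rotated in its domain, and the analogous linear term then changes sign. For this reason our argument does not decide Schoen's original question.

We prove Theorem \ref{main2} in Section \ref{secline} by an improvement of flatness, in the tradition of \cite{Al}. A virial identity shows that the wall is much thinner than the excess, and the excess then decays at every scale. In Section \ref{secdata} we choose data which force a thin wall to cross $\D$ in a background with $b>\ell$. A one-sided Pohozaev inequality shows that \emph{every} regular extension would concentrate along a diameter, against Theorem \ref{main2}.

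Several ingredients have precedents. The first order interaction of a bubble with its background goes back to H.~Brezis \& J.M.~Coron \cite{BC}. It appears for circle valued maps in \cite{BMRS,HM}, and the use of the antiholomorphic derivative to control it is in the spirit of \cite{Top}. The selection of good slices follows F.H.~Lin \cite{Lin}, and moments of the stress tensor are central in \cite{NV}. The Pohozaev identity for the fractional Laplacian is due to \cite{RS}, but we need a different argument because our solutions are only continuous up to $\partial\D$.

\subsection*{Notation}
Points of $\overline{\R^3_+}$ are written $\x=(x,x_3)$ with $x=(x_1,x_2)$. We also use
$$z:=x_1+ix_3\,,\qquad t:=x_2\,,$$
and $\nabla_z:=(\partial_1,\partial_3)$. Integrals in $\de z$ are taken over the upper half plane, at fixed $t$.

\noindent$\bullet$ $D_r$ is the disc of radius $r$ in $\R^2$ centered at the origin, $B_r^+(\x):=B_r(\x)\cap\{x_3\geq0\}$, and $\cC_r:=\{|z|\leq r,\ |t|\leq r,\ x_3\geq0\}$.

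\noindent$\bullet$ For $p,q\in\C$, $p\cdot q:=\Re(\bar pq)$ and $p\wedge q:=\Im(\bar pq)$. The real scalar product of $L^2(\R^2;\C)$, and the associated dualities, are denoted by $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ is the $L^2$ norm.

\noindent$\bullet$ The Fourier transform is unitary, with $\Lambda$ and ${\rm D}_j:=-i\partial_j$ having symbols $|\xi|$ and $\xi_j$.

\section{Harmonic extension \& the stress tensor}

\subsection{Solutions with free boundary}
If $u$ is smooth and $1/2$-harmonic in $\Omega$, then $U=u^\e$ is smooth up to $\Omega\times\{0\}$ and $\Lambda u=-\partial_3U$ there \cite{MS}. Hence
\begin{equation}\label{fb}
\Delta U=0\,,\quad |U|\leq1\,,\qquad\text{and}\qquad |U|=1\,,\quad U\wedge\partial_3U=0\quad\text{on $\{x_3=0\}$}\,.
\end{equation}
From now on, a \emph{solution} is a map which is smooth up to $\{x_3=0\}$ and satisfies \eqref{fb}. We set $Q:=\partial_{\bar z}U=\frac12(\partial_1U+i\partial_3U)$. Then
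\begin{equation}\label{eqQ}
\tfrac12|\nabla_zU|^2=J(U)+2|Q|^2\,,\qquad \partial_zQ=-\tfrac14\partial_t^2U\,,\qquad U\cdot Q=0\ \text{ on $\{x_3=0\}$}\,.
\end{equation}
For $P=(b,c,\ell)\in\R^3$, let
$$L_P(\x):=1+i(bx_1+ct)-\ell x_3\,.$$
If $V=U-1$ and $W=U-L_P$, the boundary conditions in \eqref{fb} read
\begin{equation}\label{bcW}
\Re W=-\tfrac12|V|^2\,,\qquad \partial_3\Im W=-V\wedge\partial_3V\quad\text{on $\{x_3=0\}$}\,.
\end{equation}

\begin{lemma}\label{epsreg}
There is $\eps_0\in(0,1)$ with the following property. Let $U$ be a solution in $B_r^+(\x_0)$. Assume either that $r^{-1}\int_{B_r^+(\x_0)}|\nabla U|^2\leq\eps_0$, or that the ball does not meet $\{x_3=0\}$. Denote by $[F]$ the root mean square of $|F|$ over $B_r^+(\x_0)$. Then, in $B^+_{r/16}(\x_0)$ and for all $k\geq0$,
$$r^k|\nabla^kV|\leq C_k[V]\,,\qquad r^k|\nabla^kW|\leq C_k\big([W]+[V]^2\big)\,,\qquad r|\nabla\partial_tU|\leq C[\partial_tU]\,.$$
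\end{lemma}

\begin{proof}
Away from $\{x_3=0\}$ these are interior estimates for harmonic functions. Near the boundary, the small energy regularity theorem for stationary solutions (\cite{Sch}, see also \cite[Section 4]{MS}) gives $r^k|\nabla^kU|\leq C_k$ in a smaller ball. This proves the first estimate unless $[V]$ is small. In that case $U$ is uniformly close to $1$, and $V$ solves the linear elliptic boundary problem $\Delta V=0$, $(U+1)\cdot V=0$, $U\wedge\partial_3V=0$, whose coefficients are bounded in every $C^k$. The second estimate follows from the first and \eqref{bcW}. Finally, $Y=\partial_tU$ solves the linear elliptic problem $\Delta Y=0$, $U\cdot Y=0$, $U\wedge\partial_3Y=\partial_3U\wedge Y$.
\end{proof}

\subsection{The stress tensor}
If $F$ is harmonic, the tensor $T(F)_{ij}:=\frac12|\nabla F|^2\delta_{ij}-\partial_iF\cdot\partial_jF$ is divergence free. Hence
\begin{equation}\label{stress}
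\int T(F):\nabla X\,\de\x=\int_{\{x_3=0\}}\partial_XF\cdot\partial_3F\,\de x
\end{equation}
for every compactly supported vector field $X$ tangent to $\{x_3=0\}$.

Let $U$ be a solution and $T=T(U)$. Then $T_{31}=T_{3t}=0$ on the boundary. For a compactly supported function $q(z)$, we deduce that
\begin{equation}\label{mom1}
\Big|\frac{\de}{\de t}\int q\,T_{tt}\,\de z\Big|\leq\int|\nabla q|\,|\nabla_zU|\,|\partial_tU|\,\de z\,.
\end{equation}
If in addition $\partial_3q=0$ on $\{x_3=0\}$, a second integration by parts gives
\begin{equation}\label{mom2}
\frac{\de^2}{\de t^2}\int q\,T_{tt}\,\de z=\int\nabla_z^2q:T\,\de z\,.
\end{equation}
Note also that
\begin{equation}\label{Ttt}
T_{tt}=\tfrac12|\nabla U|^2-|\partial_tU|^2=J(U)+2|Q|^2-\tfrac12|\partial_tU|^2\,.
\end{equation}

\subsection{The defect of holomorphy}
Let $F\in H^1_{\rm loc}(\overline{\R^3_+};\C)$ have trace $f$, and let $Z\in C^\infty_c(\overline{\R^3_+})$. Since $2J(F)=\partial_1(F\wedge\partial_3F)-\partial_3(F\wedge\partial_1F)$, we have
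\begin{equation}\label{jac}
2\int ZJ(F)\,\de\x=\langle Zf,{\rm D}_1f\rangle-\int F\wedge(\partial_1Z\,\partial_3F-\partial_3Z\,\partial_1F)\,\de\x\,.
\end{equation}
On $H^{1/2}(\R^2;\C)$, consider the nonnegative symmetric form $\cD(f,h):=\langle f,(\Lambda-{\rm D}_1)h\rangle$. We write $\cD(f):=\cD(f,f)$. By \eqref{jac} and Dirichlet's principle,
\begin{equation}\label{Dext}
\cD(f)=\int\big(4|\partial_{\bar z}f^\e|^2+|\partial_tf^\e|^2\big)\,\de\x\leq\int\big(4|\partial_{\bar z}F|^2+|\partial_tF|^2\big)\,\de\x
\end{equation}
for every compactly supported extension $F\in H^1(\R^3_+)$ of $f$.

\begin{lemma}\label{lowfreq}
If $f\in H^{1/2}(\R^2;\C)$ is supported in $\overline\D$, then
$$\int\Big(1-\frac{\xi_1}{|\xi|}\Big)|\hat f|^2\,\de\xi\leq C\,\cD(f)\,.$$
\end{lemma}

\begin{proof}
We have $\cD(f)=\int(|\xi|-\xi_1)|\hat f|^2$, so only the region $|\xi|\leq1$ needs an argument. Since $f$ vanishes for $|x_2|>1$, the Cauchy--Schwarz inequality gives $|\hat f(\xi)|^2\leq\frac1\pi\int_\R|\hat f(\xi_1,s)|^2\,\de s$. As $2/\pi<1$, it follows that $\int_{|\xi_2|\leq1}|\hat f|^2\,\de\xi_2\leq C\int_{|\xi_2|\geq1}|\hat f|^2\,\de\xi_2$ for each $\xi_1$. It remains to note that $|\xi|-\xi_1\geq\sqrt2-1$ when $|\xi_1|\leq1\leq|\xi_2|$.
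\end{proof}

\section{Energy concentration along a line}\label{secline}

Throughout this section we fix $P_0=(b_0,c_0,\ell_0)$ with $b_0>\ell_0$. Constants may depend on $P_0$.

\subsection{Flat solutions and proof of Theorem \ref{main2}}

\begin{definition}
Let $\beta,\eta>0$. A solution $U$ in $\cC_1$ is \emph{$(\beta,\eta)$-flat} if there is $P$ with $|P-\beta P_0|\leq\eta\beta$ such that
\begin{gather}
\int_{\cC_1}\Big(|z|^2|\nabla(U-L_P)|^2+|U-L_P|^2\Big)\,\de\x\leq\beta^{7/3}\,,\label{F1}\\
\int_{\cC_1\cap\{|t|\leq1/2\}}\tfrac12|\nabla U|^2\,\de\x\leq\pi+\eta\,,\qquad\int_{\cC_1\cap\{|t|\leq1/2\}}J(U)\,\de\x\geq\frac\pi2\,.\label{F2}
\end{gather}
\end{definition}

\begin{proposition}[improvement of flatness]\label{improve}
There are $\theta\in(0,1/16)$ and $\beta_0,\eta_0>0$ such that the following holds. If $U$ is $(\beta,\eta)$-flat with $\beta\leq\beta_0$ and $\eta\leq\eta_0$, there exist $p\in\Sp^1$ and a horizontal rigid motion $\mathsf R$ with $\mathsf R(\cC_\theta)\subset\cC_1$ such that $\x\mapsto p\,U(\mathsf R(\theta\x))$ is $(\theta\beta,\eta+\beta^{1/12})$-flat.
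\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2}]
We first observe that there is no $(\beta,\eta_0/2)$-flat solution if $\beta$ is small. Indeed, assume that $\beta\leq\beta_0$ and $\beta^{1/12}\leq(1-\theta^{1/12})\eta_0/2$. Then Proposition \ref{improve} can be applied infinitely many times. The $j$-th rescaled map has energy at least $\pi/2$ by \eqref{F2}. On the other hand, its energy is at most $C\theta^{2j}\|\nabla U\|^2_{L^\infty(\cC_1)}$, a contradiction.

Now suppose that \eqref{obstruction} fails. We may assume that $u(0)=1$. Then $u^\e=L_{P_0}+O(|\x|^2)$, where $P_0:=(u\wedge\partial_1u,u\wedge\partial_2u,\lambda_u)(0)$ satisfies $b_0>\ell_0$. For $r$ small, consider $U_k(\x):=u_k^\e(r\x)$ and $P:=rP_0$. The weight $|z|^2$ vanishes on $\Gamma$, so the upper limit as $k\to\infty$ of the left hand side of \eqref{F1} is $O(r^4)$. Both integrals in \eqref{F2} converge to $\pi+O(r^2)$. Hence $U_k$ is $(r,\eta_0/2)$-flat for $r$ small and $k$ large, which is impossible.
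\end{proof}

The rest of the section proves Proposition \ref{improve}. Consider a sequence of $(\beta_j,\eta_j)$-flat solutions with $\beta_j,\eta_j\to0$. It is enough to obtain the conclusion along a subsequence, with $\theta$ independent of the sequence. We drop the index $j$, and $o(1)$ refers to $j\to\infty$. We set
$$E:=\beta^{7/6}\,,\qquad L:=L_P\,,\qquad V:=U-1\,,\qquad W:=U-L\,.$$
With $P=(b,c,\ell)$, we have $|P|\leq C\beta$ and $b-\ell\geq\beta/C$. By \eqref{F1},
\begin{equation}\label{Vbd}
\int_{\cC_1}\big(|z|^2|\nabla V|^2+|V|^2\big)\,\de\x\leq C\beta^2\,.
\end{equation}
Fix a radial function $\chi(z)\in[0,1]$, equal to $1$ for $|z|\leq1/2$ and to $0$ for $|z|\geq3/4$. Let
$$K(t):=\int\chi|\partial_tU|^2\,\de z\,.$$

\subsection{A virial inequality}
By \eqref{F1}, \eqref{Vbd} and Lemma \ref{epsreg}, for every $\sigma>0$,
\begin{equation}\label{outer}
|\nabla^kV|\leq C_{k,\sigma}\beta\,,\quad|\nabla^kW|\leq C_{k,\sigma}E\qquad\text{in $\{\sigma\leq|z|\leq7/8,\ |t|\leq7/8\}$}\,.
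\end{equation}

\begin{lemma}\label{slices}
For $|t|\leq7/8$, we have $\int\chi J(U)\,\de z=\pi+O(\beta^2)$ and
\begin{equation}\label{ham}
\int\chi|Q|^2\,\de z\leq\eta+C\beta^2+K(t)\,,\qquad\frac12\int\chi|\nabla U|^2\,\de z\leq\pi+\eta+C\beta^2+K(t)\,.
\end{equation}
\end{lemma}

\begin{proof}
The integral of $J(U)$ over the half disc $\{|z|\leq1/2\}$ equals $\frac12\oint|U|^2\,\de\arg U$. We have $|U|=1$ on the diameter, and \eqref{outer} holds on the arc. So this integral is $\pi N+O(\beta^2)$, where the winding number $N$ does not depend on $t$. By \eqref{F2} and \eqref{Vbd}, $N=1$.

By \eqref{mom1} and \eqref{outer}, the function $t\mapsto\int\chi T_{tt}\,\de z$ has oscillation $O(\beta^2)$. Its mean over $[-1/2,1/2]$ is at most $\pi+\eta$. Now \eqref{ham} follows from \eqref{Ttt}.
\end{proof}

\begin{lemma}\label{virial}
Let $\omega\in C^\infty_c((-7/8,7/8);[0,1])$, and set $\zeta:=\chi(z)\omega(t)^2$ and $M:=\frac12\int_{\{x_3=0\}}\zeta|V|^2\,\de x$. Then
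\begin{gather}
\int\zeta x_3|\nabla U|^2\,\de\x=M+O(\beta^2)\,,\label{mass}\\
\int\zeta|\partial_tW|^2\,\de\x+\beta M\leq C_\omega\Big(E^2+\beta\int\zeta x_3|Q|^2\,\de\x\Big)\,.\label{vir}
\end{gather}
Moreover, $\int_{-3/4}^{3/4}K\,\de t\leq C\beta^2$.
\end{lemma}

\begin{proof}
{\it Step 1.} Apply \eqref{stress} to $W$ with $X=\zeta\,(x_1,0,x_3)$. We have $T(W)_{11}+T(W)_{33}=|\partial_tW|^2$. The term containing $\nabla\chi$ is $O(E^2)$ by \eqref{F1}. The term containing $\omega'$ is bounded by $C\chi\,\omega\,|z||\nabla W||\partial_tW|$. Therefore
$$\int T(W):\nabla X\,\de\x\geq\frac12\int\zeta|\partial_tW|^2\,\de\x-CE^2\,.$$
On the boundary, $\partial_XU\cdot\partial_3U=0$ and $\partial_XL\cdot\partial_3L=0$. Hence
$$\partial_XW\cdot\partial_3W=-\partial_XL\cdot\partial_3W-\partial_XW\cdot\partial_3L=\zeta x_1\big(-b\,\partial_3\Im W+\ell\,\partial_1\Re W\big)\,.$$
We integrate the last term by parts, using \eqref{bcW}, and \eqref{outer} on the support of $\partial_1\zeta$. This gives
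\begin{equation}\label{vir0}
\frac12\int\zeta|\partial_tW|^2\,\de\x+b\,d-\ell M\leq CE^2\,,\qquad d:=\int_{\{x_3=0\}}\zeta x_1\,\partial_3\Im W\,\de x\,.
\end{equation}

{\it Step 2.} We compare $d$ with $M$. Multiplying $\Delta|V|^2=2|\nabla U|^2$ by $\zeta x_3$, Green's formula and \eqref{Vbd} give \eqref{mass}. By \eqref{bcW} and ${\rm div}(V\wedge\nabla V)=0$,
$$d=\int\nabla(\zeta x_1)\cdot(V\wedge\nabla V)\,\de\x=\int\zeta\,V\wedge\partial_1V\,\de\x+O(\beta^2)\,.$$
By \eqref{jac} with $Z=\zeta x_3$, the last integral equals $2\int\zeta x_3J(U)\,\de\x+O(\beta^2)$. In both cases the error is bounded by $C\int|V||z||\nabla V|$. Consequently,
$$M-d=\int\zeta x_3\big(4|Q|^2+|\partial_tU|^2\big)\,\de\x+O(\beta^2)\,.$$
Insert this in \eqref{vir0}, and recall that $b-\ell\geq\beta/C$. Since $|\partial_tU|\leq|\partial_tW|+C\beta$, the term $C\beta\int\zeta x_3|\partial_tU|^2$ can be absorbed in the left hand side. We obtain \eqref{vir}.

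Finally, \eqref{Vbd} and \eqref{ham} give $\int\zeta x_3|Q|^2\leq C\beta\big(1+\int\zeta|\partial_tW|^2\big)^{1/2}$. The last assertion follows from \eqref{vir} with $\omega=1$ on $[-3/4,3/4]$.
\end{proof}

\subsection{Good slices}
We say that $t\in[-5/8,5/8]$ is \emph{good} if
$$\int_{t-r}^{t+r}K\leq r\beta^{4/3}\qquad\text{for all }r\in(0,1/8]\,.$$
By Lemma \ref{virial} and the maximal inequality, the remaining values of $t\in[-5/8,5/8]$ form a set of measure at most $C\beta^{2/3}$. If $t$ is good, then $K(t)\leq\beta^{4/3}$.

\begin{lemma}\label{good}
For $j$ large and every good $t$, there are $a=a(t)\in\R$ and $\mu=\mu(t)>0$ such that
\begin{gather}
\lim_{R\to\infty}\limsup_{j\to\infty}\sup_{t\text{ good}}\int_{\{|z-a|\geq R\mu\}}\chi|\nabla U|^2\,\de z=0\,,\qquad\mu\leq C\int\chi x_3|\nabla U|^2\,\de z\,,\label{onebubble}\\
\int\chi x_3|Q|^2\,\de z\leq C\beta^{4/3}\,.\label{Qsmall}
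\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1.} Let $t$ be good, $|x_1|\leq3/8$ and $r\leq1/16$. Integrate \eqref{mom1} from $t$, with a cut-off function $q$ at scale $r$. By \eqref{ham} and \eqref{Ttt},
\begin{equation}\label{transport}
\frac1r\int_{B_r^+(x_1,t,0)}|\nabla U|^2\,\de\x\leq2\int_{\{|z-x_1|\leq2r\}}|\nabla_zU(z,t)|^2\,\de z+C\beta^{2/3}\,.
\end{equation}
Let $\mu$ be the smallest radius such that $\int_{\{|z-a|\leq\mu\}}|\nabla_zU|^2\,\de z=\eps_0/8$ for some $a\in[-3/8,3/8]$. By Lemma \ref{slices} and \eqref{outer}, $\mu$ exists, and $a,\mu\to0$.

Take any sequence of good times. By \eqref{transport} and Lemma \ref{epsreg}, a subsequence of the maps $z\mapsto U(a+\mu z,t)$ converges smoothly on compact subsets of the closed half plane. The limit $B$ is not constant, and $|B|=1$ on $\R$. By \eqref{ham}, it is holomorphic and $\frac12\int|\nabla B|^2\leq\pi$. A nonconstant map of this kind with finite energy is a finite Blaschke product, and its energy is $\pi$ times its degree (see \cite{BMRS,MS}). So $B$ has energy exactly $\pi$, and it exhausts the bound in \eqref{ham}. Since the sequence of good times was arbitrary, \eqref{onebubble} follows.

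Set $\rho(z):=|z-a|+\mu$. By \eqref{transport}, the choice of $\mu$, \eqref{onebubble} and \eqref{outer}, Lemma \ref{epsreg} applies in a ball of radius $\rho(z)/C$ around each point $(z,t)$ with $|z|\leq3/4$. As $t$ is good, we get on this slice
\begin{equation}\label{ptw}
\rho^k|\nabla^kU|\leq C_k\,,\qquad|\partial_zQ|=\tfrac14|\partial_t^2U|\leq C\beta^{2/3}\rho^{-2}\,.
\end{equation}

{\it Step 2.} We claim that
$$N:=\max_{|z|\leq3/4}\rho^{4/3}|Q|\leq C\beta^{2/3}\,.$$
This implies \eqref{Qsmall}, because $x_3\leq\rho$ and $\rho^{-5/3}$ is uniformly integrable in $z$.

Suppose that $N/\beta^{2/3}\to\infty$ along a sequence of good times. Let $s$ be the value of $\rho$ at a maximum point. By \eqref{outer}, $s\to0$. We may assume that $\mu/s\to\bar\mu\in[0,1]$. Set
$$\widehat U(z):=U(a+sz,t)\,,\qquad\widehat Q(z):=N^{-1}s^{4/3}Q(a+sz,t)\,.$$
Then $|\widehat Q|\leq(|z|+\mu/s)^{-4/3}$, and $|\widehat Q|=1$ at a point where $|z|+\mu/s=1$.

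Work on compact subsets of $\{\Im z\geq0,\ |z|+\bar\mu>0\}$. By \eqref{ptw} and \eqref{ham}, $\partial_z\widehat Q\to0$ uniformly, and a subsequence of $\widehat U$ converges smoothly to a holomorphic map $U_\infty$ of modulus one on $\R$. Since $\widehat U\cdot\widehat Q=0$ on $\R$, elliptic estimates up to the boundary show that a subsequence of $\widehat Q$ converges uniformly to an antiholomorphic function $Q_\infty\not\equiv0$.

The product $U_\infty\overline{Q_\infty}$ is holomorphic, purely imaginary on $\R\setminus\{0\}$, and bounded by $|z|^{-4/3}$. It extends by reflection to $\C\setminus\{0\}$, and the bound forces all its Laurent coefficients to vanish. Since $U_\infty\not\equiv0$, this is a contradiction.
\end{proof}

We can now show that the wall is much thinner than $E$ on average.

\begin{lemma}\label{thin}
For $0<r\leq1/4$,
\begin{gather}
\int_{\{|t|\leq1/2\}}\chi|\partial_tW|^2\,\de\x\leq CE^2\,,\qquad\int_{\{|t|\leq1/2\}}\chi x_3|\nabla U|^2\,\de\x\leq C\beta^{4/3}\,,\label{thin1}\\
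\int_{\{|z|\leq r,\,|t|\leq1/2\}}|W|^2\,\de\x\leq C\big(r\beta^{4/3}+r^2\beta^2\big)\,.\label{thin2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\omega$ supported in $(-5/8,5/8)$ and equal to $1$ on $[-1/2,1/2]$. By \eqref{ham}, the integral of $\zeta|Q|^2$ over the slices which are not good is at most $C\beta^{2/3}$. By \eqref{Vbd} and the Cauchy--Schwarz inequality, these slices contribute at most $C\beta^{4/3}$ to $\int\zeta x_3|Q|^2$. So do the good slices, by \eqref{Qsmall}. Since $\beta\cdot\beta^{4/3}=E^2$, \eqref{vir} and \eqref{mass} give \eqref{thin1} and $M\leq C\beta^{4/3}$.

Let $\Phi(y):=\int\zeta(x,0)|V(x,y)|^2\,\de x$ for $0\leq y\leq1/4$. As $|V|^2$ is subharmonic, \eqref{Vbd} shows that the negative part of $\Phi''$ has integral $O(\beta^2)$. Moreover $\Phi(0)=2M$, and $\Phi(1/4)=O(\beta^2)$ by \eqref{outer}. Thus $\Phi\leq C\beta^{4/3}$. Together with $|W|\leq|V|+C\beta$, this gives \eqref{thin2}.
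\end{proof}

\subsection{The neck and the core}

\begin{lemma}\label{neck}
Let $\gamma:=1/28$. There is a constant $A$ such that, with $r_*:=AE$,
\begin{equation}\label{neckest}
|W|+|z||\nabla W|\leq CE|z|^{\gamma-1}\qquad\text{for $2r_*\leq|z|\leq3/4$ and $|t|\leq1/4$}\,.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} Let $E\leq r\leq1/4$. On the set $\{r/4\leq|z|\leq2r,\ |t|\leq1/2\}$, \eqref{F1} and \eqref{thin1} give
$$\|\nabla U\|_{L^2}\leq C(E/r+\beta r)\,,\qquad\|\partial_tU\|_{L^2}\leq C(E+\beta r)\,.$$
Let $q$ be a cut-off function supported in this annulus and equal to $1$ for $r/2\leq|z|\leq3r/2$. By \eqref{mom1}, $\int qT_{tt}\,\de z\leq C(E^2/r^2+\beta)$ for all $|t|\leq1/2$. By \eqref{Ttt},
$$\frac1r\int_{B^+_{r/4}(\x)}|\nabla U|^2\leq C\Big(\frac{E^2}{r^2}+\beta\Big)\qquad\text{if $|z|=r$ and $|t|\leq7/16$}\,.$$
We fix $A$ so large that Lemma \ref{epsreg} applies in these balls for $r\geq r_*$. Since $W$ is bounded and $|V|\leq|W|+C\beta$, it gives
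\begin{equation}\label{locW}
r^k|\nabla^kW(\x)|\leq C_k\big([W]+\beta^2\big)\,.
\end{equation}

Set $n_r(t):=\int_{\{r/2\leq|z|\leq2r\}}|W|^2\,\de z$ and $I_r:=\int_{-1/2}^{1/2}n_r\,\de t$. By \eqref{thin1}, $\sup_{|t|\leq1/2}n_r\leq I_r+CE\,I_r^{1/2}$. We always have $I_r\leq E^2$. If $r\leq Rr_*$ with $R$ fixed, \eqref{thin2} improves this to $I_r\leq C_RE^2\beta^{1/6}$. As $\beta^{1/24}=E^\gamma$, \eqref{locW} yields, for $|t|\leq7/16$,
\begin{equation}\label{twobds}
|W|\leq\frac{CE}{|z|}\quad\text{if $r_*\leq|z|\leq1/4$}\,,\qquad|W|\leq C_RE^\gamma\quad\text{if $r_*\leq|z|\leq Rr_*$}\,.
\end{equation}

{\it Step 2.} By \eqref{locW} and \eqref{outer}, it suffices to prove that
$$N:=\max\Big\{\big(\tfrac38-|t|\big)|z|^{1-\gamma}|W|:\ r_*\leq|z|\leq\tfrac14,\ |t|\leq\tfrac38\Big\}\leq CE\,.$$
Suppose that $N/E\to\infty$. Let $(z_0,t_0)$ be a maximum point, and set $s:=|z_0|$ and $m:=|W(z_0,t_0)|$. By \eqref{twobds},
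$$s\to0\,,\qquad\frac{3/8-|t_0|}{s}\to\infty\,,\qquad\frac{s}{r_*}\to\infty\,,\qquad m\to0\,.$$
Also $m\geq Es^{\gamma-1}$. The maps $\widehat W(z,t):=m^{-1}W(sz,t_0+st)$ satisfy $|\widehat W|\leq2|z|^{\gamma-1}$ on any compact subset of $\{z\neq0\}$, for $j$ large. By \eqref{locW}, a subsequence converges smoothly there to a nonzero harmonic map $W_\infty$.

The right hand sides in \eqref{bcW}, after rescaling and division by $m$, are $O(m+\beta^2/m)=o(1)$. Hence $\Re W_\infty=\partial_3\Im W_\infty=0$ on the boundary. By \eqref{thin1}, $\int|\partial_t\widehat W|^2\leq CE^2/(sm^2)\leq Cs^{1-2\gamma}\to0$ on compact sets, so $W_\infty$ does not depend on $t$. After reflection, its components are harmonic in $\C\setminus\{0\}$ and bounded by $2|z|^{\gamma-1}$. Since $\gamma-1$ is not an integer, a Fourier expansion in the angle shows that they vanish, a contradiction.
\end{proof}

By \eqref{F1} and \eqref{outer}, a subsequence of $W/E$ converges to a map $Y$, weakly in $L^2(\cC_1)$ and smoothly in $\cC_{3/4}\setminus\Gamma$. We have $\|Y\|_{L^2(\cC_1)}\leq1$. Extend $\Re Y$ as an odd function of $x_3$, and $\Im Y$ as an even one.

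\begin{lemma}\label{limit}
The extended map $Y$ is harmonic in $\{|z|<1/2,\ |t|<1/4\}$.
\end{lemma}

\begin{proof}
By \eqref{bcW}, $Y$ is harmonic away from $\Gamma$. By \eqref{neckest}, $|Y|\leq C|z|^{\gamma-1}$. If a test function $Z$ vanishes on $\Gamma$, cutting it off in $\{|z|\leq\sigma\}$ changes $\int Y\Delta Z$ by $O(\sigma^\gamma)$. Hence $\int Y\Delta Z=0$ for such $Z$. This covers all odd test functions, and so $\Re Y$ is harmonic.

For $\Im Y$, it remains to consider $Z=\chi(2z)Z_0(t)$. The field $U\wedge\nabla U=\nabla\Im U+V\wedge\nabla V$ is divergence free and tangent to the boundary, and so is $\nabla\Im L$. Therefore
$$\int_{\R^3_+}\Im W\,\Delta Z\,\de\x=\int_{\R^3_+}(V\wedge\nabla V)\cdot\nabla Z\,\de\x=O(\beta^2)\,.$$
Here we used $|\nabla_zZ|\leq C|z|$, \eqref{Vbd}, and the last assertion of Lemma \ref{virial}. Since $\beta^2=o(E)$, we get $\int\Im Y\,\Delta Z=0$. Weyl's lemma concludes the proof.
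\end{proof}

\begin{lemma}\label{core}
There is an affine function $\alpha(t)$, with $|\alpha|\leq CE$ on $[-1/4,1/4]$, such that
$$\int_{\{|z|\leq3r_*,\,|t|\leq1/4\}}|z-\alpha(t)|^2|\nabla U|^2\,\de\x=o(E^2)\,.$$
\end{lemma}

\begin{proof}
By \eqref{mom2} and \eqref{outer}, there is an affine function $\alpha$ such that
$$\int x_1\chi T_{tt}\,\de z=\pi\alpha(t)+O(\beta^2)\qquad\text{for $|t|\leq1/4$}\,.$$
Let $S$ be the set of good $t\in[-1/4,1/4]$ with $\int\chi x_3|\nabla U|^2\,\de z\leq E\beta^{1/12}$. As $\beta^{4/3}=E\beta^{1/6}$, \eqref{thin1} shows that $[-1/4,1/4]\setminus S$ has measure $o(1)$.

By \eqref{neckest},
$$\int_{\{|z|\geq2r_*\}}\chi|z||\nabla U|^2\,\de z\leq C(E^{1+2\gamma}+\beta^2)=o(E)\,.$$
For $t\in S$, \eqref{onebubble} gives $\mu=o(E)$. So, up to $o(1)$, all the energy $\pi$ of the slice lies within distance $o(E)$ of $a(t)$, and $|a(t)|\leq2r_*+o(E)$. Since $K(t)=o(1)$, it follows that $\int x_1\chi T_{tt}\,\de z=\pi a(t)+o(E)$. Thus $\alpha=a+o(E)$ uniformly on $S$.

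This proves that $|\alpha|\leq CE$ on $S$, hence on $[-1/4,1/4]$. It also shows that the slices in $S$ contribute $o(E^2)$ to the integral. By \eqref{ham}, the other slices contribute at most $CE^2\int_{[-1/4,1/4]\setminus S}(1+K)\,\de t=o(E^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{improve}}
By Lemma \ref{limit} and the parity of $Y$, we can write in $\cC_{1/8}$
$$Y=iy_0+(L_{P'}-1)+Y'\,,\qquad|y_0|+|P'|\leq C\,,\qquad|Y'|+|\x||\nabla Y'|\leq C|\x|^2\,,$$
with $y_0\in\R$ and an absolute constant $C$. Let $L':=L_{P+EP'}+iEy_0$. For $\theta<1/16$, we claim that
\begin{equation}\label{decay}
\limsup_{j\to\infty}E^{-2}\int_{\cC_{2\theta}}\Big(|z-\alpha(t)|^2|\nabla(U-L')|^2+|U-L'|^2\Big)\,\de\x\leq C\theta^7\,,
\end{equation}
again with an absolute constant. Indeed, the region $|z|\leq3r_*$ contributes $o(1)$ by Lemma \ref{core} and \eqref{thin2}. The region $3r_*\leq|z|\leq\sigma$ contributes $O(\sigma^{2\gamma})$ by \eqref{neckest}. In the region $|z|\geq\sigma$, $(U-L')/E$ converges smoothly to $Y'$. Letting $\sigma\to0$ gives \eqref{decay}.

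Let $\mathsf R$ be the horizontal rigid motion close to the identity which maps $0$ to $(\alpha(0),0,0)$ and $\Gamma$ to the line $\{z=\alpha(t)\}$. Then $|\mathsf R\x-\x|\leq CE$ in $\cC_1$. With $p:=e^{-iEy_0}$, we have $p\,L'\circ\mathsf R=L_{P+EP'}+O(\beta E)$ in $C^1(\cC_1)$. Set
$$U'(\x):=p\,U(\mathsf R(\theta\x))\,,\qquad P'':=\theta(P+EP')\,.$$
By \eqref{decay}, the left hand side of \eqref{F1} for $U'$ and $P''$ is at most $(C\theta^4+o(1))E^2$. We fix $\theta$ so small that this is less than $(\theta\beta)^{7/3}$ for $j$ large. Moreover, $|P''-\theta\beta P_0|\leq\theta\beta(\eta+C\beta^{1/6})$.

It remains to check \eqref{F2}. By \eqref{ham} and Lemma \ref{virial}, the first integral for $U'$ is at most
$$\theta^{-1}\big[(\theta+CE)(\pi+\eta+C\beta^2)+C\beta^2\big]\leq\pi+\eta+\beta^{1/12}\,.$$
The rotation changes the Jacobian by $O(E)|\nabla U|^2$. Hence the second integral is $\pi+o(1)$, by Lemma \ref{slices} and \eqref{outer}. Thus $U'$ is $(\theta\beta,\eta+\beta^{1/12})$-flat for $j$ large. \qed

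\section{Exterior data without regular extension}\label{secdata}

\subsection{Almost minimality of regular extensions}
The next lemma replaces the boundary regularity which is usually needed for a Pohozaev identity.

\begin{lemma}\label{almostmin}
Let $u$ be a regular $1/2$-harmonic extension. There is a constant $C_u$ such that
$$\cE(u+h,\D)\geq\cE(u,\D)-C_u\|h\|^2$$
for every $h\in H^{1/2}(\R^2;\C)$ supported in $\overline\D$ with $|u+h|=1$.
\end{lemma}

\begin{proof}
Since $\lambda_u\in L^1(\D)$, equation \eqref{eq} can be tested with any bounded $H^{1/2}$ function supported in $\overline\D$. As $u\cdot h=-|h|^2/2$,
$$\cE(u+h,\D)-\cE(u,\D)=\frac12\langle h,\Lambda h\rangle-\frac12\int_\D\lambda_u|h|^2\,\de x\,.$$
It is therefore enough to prove that
\begin{equation}\label{formbd}
\int_\D\lambda_uq^2\,\de x\leq\langle q,\Lambda q\rangle+C_u\|q\|^2
\end{equation}
for every bounded real function $q\in H^{1/2}(\R^2)$ supported in $\overline\D$.

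By continuity, $\overline\D$ is covered by finitely many discs such that $f:=u\cdot p\geq1/2$ on the double of each disc, for some $p\in\Sp^1$ depending on the disc. Suppose first that $q$ is supported in one of these discs. Test $\Lambda f=\lambda_uf$ with $q^2/f$. If $f(x),f(y)>0$, then
$$\big(f(x)-f(y)\big)\Big(\frac{q^2(x)}{f(x)}-\frac{q^2(y)}{f(y)}\Big)\leq\big(q(x)-q(y)\big)^2\,.$$
Pairs with one point outside the doubled disc contribute at most $C_u\|q\|^2$. This proves \eqref{formbd} for such $q$.

In general, take smooth functions $\zeta_i$ with $\sum\zeta_i^2=1$ on $\R^2$, each supported in one of the discs or outside $\overline\D$. Then
$$\sum_i\big(\zeta_iq(x)-\zeta_iq(y)\big)^2=\big(q(x)-q(y)\big)^2+q(x)q(y)\sum_i\big(\zeta_i(x)-\zeta_i(y)\big)^2\,.$$
Hence $\sum_i\langle\zeta_iq,\Lambda(\zeta_iq)\rangle\leq\langle q,\Lambda q\rangle+C_u\|q\|^2$, and \eqref{formbd} follows.
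\end{proof}

\subsection{The data}
Lemma \ref{background} provides an odd periodic function $\phi_*\in C^5(\R)$ such that $u_*(x):=e^{i\phi_*(x_1)}$ is smooth and $1/2$-harmonic for $|x_1|<1$, with
$$b:=\phi_*'(0)>\ell:=\lambda_{u_*}(0)\,.$$
For a small $\delta>0$ to be chosen, let $\phi_0(x):=\phi_*(\delta x_1)$, $u_0:=e^{i\phi_0}$ and $\lambda_0:=\lambda_{u_0}$. Then
\begin{equation}\label{taylor}
\phi_0=\delta bx_1+O(\delta^2)\ \text{ in $C^3(\overline{D_3})$}\,,\qquad\lambda_0=\delta\ell+O(\delta^2)\ \text{ in $C^1(\overline\D)$}\,.
\end{equation}
For $0<\eps<1/2$, define the $0$-homogeneous wall
$$\psi_\eps(x):=\pi+2\arctan\frac{x_1}{\eps|x|}\,,\qquad v_\eps(x):=e^{i\psi_\eps(x)}=\frac{x_1-i\eps|x|}{x_1+i\eps|x|}\,.$$
Fix $\chi_0\in C^\infty_c(D_3)$ with $\chi_0=1$ on $D_2$, and set
$$G_\eps(x):=\chi_0(\eps x)\big(\phi_0(x)+\psi_\eps(x)\big)\qquad\text{for $|x|\geq1$}\,.$$

\subsection{Proof of Theorem \ref{main1}}
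We show that, if $\delta$ is small enough, there is no sequence with the following properties: $\eps_k\to0$, $\|G_k-G_{\eps_k}\|_{C^3(\R^2\setminus\D)}\to0$, and each $e^{iG_k}$ has a regular extension $u_k$. It follows that, for some $\eps$, no datum close to $G_\eps$ in $C^3(\R^2\setminus\D)$ has a regular extension. The theorem then holds for any $G_0\in C^\infty_c(\R^2)$ sufficiently close to $G_\eps$ outside $\D$.

Assume that such a sequence exists. We drop the index $k$. The symbol $o(1)$ refers to $k\to\infty$ with $\delta$ fixed, and the constants in $O(\delta^2)$ do not depend on $\delta$ or $k$.

\smallskip
{\it Step 1: Decomposition.} Extend $G-G_\eps$ to a function $\sigma$ on $\R^2$ with $\|\sigma\|_{C^3}=o(1)$. Put
$$\phi:=\phi_0+\sigma\,,\qquad a:=e^{i\phi}\,,\qquad f:=\chi_0(v_\eps-1)\,.$$
Let $g:=e^{iG}$ outside $\D$ and $g:=av_\eps$ in $\D$. Then $g=av_\eps$ in $D_3$. We can write
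$$g=a+af+r\,,$$
where $r$ is uniformly bounded, vanishes in $D_2$, and tends to $0$ almost everywhere. Consequently,
$$e:=\bar a\,(\Lambda a+\Lambda r)\to\lambda_0\quad\text{in $C^1(\overline\D)$}\,.$$
The function $w:=\bar a(u-g)$ belongs to $H^{1/2}(\R^2)$, is supported in $\overline\D$, and satisfies $|w|\leq2$. We write $\widetilde w:=aw$ and $\widetilde f:=af$. By Lemma \ref{wall}, $f$ and $\widetilde f$ are bounded in $H^{1/2}$, and $\|\widetilde f\|+\cD(\widetilde f)=o(1)$.

Since $u$ is continuous, we have $v_\eps+w=\bar au=e^{i\psi}$ in $D_3$, with a continuous function $\psi\in H^{1/2}_{\rm loc}$ equal to $\psi_\eps$ in $D_3\setminus\D$. For any real $\vartheta\in H^{1/2}_{\rm loc}\cap L^\infty_{\rm loc}$ and any real test function $\zeta$, approximation by smooth functions gives
\begin{equation}\label{lift}
\langle\zeta e^{i\vartheta},{\rm D}_je^{i\vartheta}\rangle=\langle\zeta,\partial_j\vartheta\rangle\,.
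\end{equation}
Apply this to $\psi$ and to $\psi_\eps$, with $\zeta=1$ near $\overline\D$, and subtract. We obtain
\begin{equation}\label{degree}
\langle w,{\rm D}_1w\rangle+2\langle w,{\rm D}_1f\rangle=0\,.
\end{equation}

\smallskip
{\it Step 2: A Pohozaev inequality.} For $1\leq\tau\leq2$, let $w_\tau(x):=w(\tau x)$. Since $v_\eps$ is $0$-homogeneous, $g+aw_\tau$ takes values in $\Sp^1$. It equals $g$ outside $\D$. Set
$$\mathcal F(\tau):=\cE(g+aw_\tau,\D)-\cE(g,\D)=\tfrac12\langle aw_\tau,\Lambda(aw_\tau)\rangle+\langle\Lambda\widetilde f,aw_\tau\rangle+\langle e,w_\tau\rangle\,.$$
By interpolation, $\|w_\tau-w\|^2\leq C(\tau-1)\|w\|^2_{H^{1/2}}$. By density of smooth functions, $\|w_\tau-w\|^2/(\tau-1)\to0$ as $\tau\downarrow1$, for each fixed $k$. Lemma \ref{almostmin} therefore gives $\mathcal F'(1^+)\geq0$, provided that this derivative exists.

To compute it, change variables. With $a^\tau:=a(\cdot/\tau)$, and similarly for $\chi_0$ and $e$,
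$$\mathcal F(\tau)=\frac1{2\tau}\langle a^\tau w,\Lambda(a^\tau w)\rangle+\frac1\tau\big\langle\Lambda\big(a^\tau\chi_0^\tau(v_\eps-1)\big),a^\tau w\big\rangle+\frac1{\tau^2}\langle e^\tau,w\rangle\,.$$
Only regular coefficients now depend on $\tau$. With $m:=x\cdot\nabla\phi$, we find
\begin{multline}\label{poho}
0\geq-\mathcal F'(1^+)=\tfrac12\langle\widetilde w,\Lambda\widetilde w\rangle+\langle\Lambda\widetilde f,\widetilde w\rangle+\tfrac12\langle i[\Lambda,m]\widetilde w,\widetilde w\rangle+\langle2e+x\cdot\nabla e,w\rangle\\
+\langle i[\Lambda,m]\widetilde f,\widetilde w\rangle+\big\langle\Lambda\big(a\,(x\cdot\nabla\chi_0)(v_\eps-1)\big),\widetilde w\big\rangle\,.
\end{multline}
Only the values of $m$ in $D_3$ matter here. We use Calder\'on's estimate $\|[\Lambda,m]\|_{L^2\to L^2}\leq C\|\nabla m\|_{L^\infty}$ \cite{Cal}.

The first term on the second line of \eqref{poho} is $o(1)$ because $\|\widetilde f\|=o(1)$. The last term is $o(1)$ because the two supports are disjoint and $v_\eps\to1$ in $L^1_{\rm loc}$. Next, write $\Lambda=(\Lambda-{\rm D}_1)+{\rm D}_1$ and ${\rm D}_1(aw)=a({\rm D}_1w+w\,\partial_1\phi)$. By \eqref{degree} and \eqref{taylor},
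$$\tfrac12\langle\widetilde w,\Lambda\widetilde w\rangle+\langle\Lambda\widetilde f,\widetilde w\rangle=\tfrac12\cD(\widetilde w)+\cD(\widetilde f,\widetilde w)+\big(\tfrac12\delta b+O(\delta^2)\big)\|w\|^2+o(1)\,.$$
The operator $i[\Lambda,x_1]$ has symbol $\xi_1/|\xi|$. By \eqref{taylor} and Lemma \ref{lowfreq},
$$\tfrac12\langle i[\Lambda,m]\widetilde w,\widetilde w\rangle\geq\big(\tfrac12\delta b+O(\delta^2)\big)\|w\|^2-C\delta\,\cD(\widetilde w)+o(1)\,.$$
Finally, $|v_\eps+w|=|v_\eps|=1$ gives $\Re w=-\frac12|w|^2+O(|v_\eps-1|)$ in $\D$. Hence
$$\langle2e+x\cdot\nabla e,w\rangle=\big(-\delta\ell+O(\delta^2)\big)\|w\|^2+o(1)\,.$$
We add these relations and use $|\cD(\widetilde f,\widetilde w)|\leq\frac14\cD(\widetilde w)+\cD(\widetilde f)$. This yields
$$\big(\tfrac14-C\delta\big)\cD(\widetilde w)+\delta\,(b-\ell-C\delta)\|w\|^2\leq o(1)\,.$$
We now fix $\delta$ so that both coefficients are positive, and conclude that
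\begin{equation}\label{collapse}
\cD(\widetilde w)+\|w\|^2=o(1)\,.
\end{equation}

\smallskip
{\it Step 3: Concentration on a diameter.} Let $N:=\widetilde w+\widetilde f$. By \eqref{collapse}, $\|N\|+\cD(N)=o(1)$. By \eqref{degree}, $\langle N,{\rm D}_1N\rangle=\langle f,{\rm D}_1f\rangle+o(1)$ is bounded. Hence $N$ is bounded in $H^{1/2}$. In $D_2$ we have $N=a(e^{i\psi}-1)$, so \eqref{lift} gives
\begin{equation}\label{current}
\langle\zeta N,{\rm D}_jN\rangle=\langle\zeta,\partial_j\psi\rangle+o(1)\qquad\text{for $\zeta\in C^\infty_c(D_2)$ and $j=1,2$}\,.
\end{equation}
Since $\xi_2^2/|\xi|\leq2(|\xi|-\xi_1)$, the left hand side for $j=2$ is at most $C\|\zeta N\|_{H^{1/2}}\cD(N)^{1/2}=o(1)$ in absolute value. Moreover, $\psi_\eps\to2\pi\mathbf 1_{\{x_1>0\}}$ in $L^1_{\rm loc}$. Thus $\partial_2(\psi-\psi_\eps)\to0$ in the sense of distributions. As $\psi-\psi_\eps$ is supported in $\overline\D$, it tends to $0$ in the same sense. Therefore, \eqref{current} for $j=1$ becomes
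$$\langle\zeta N,{\rm D}_1N\rangle\to2\pi\int\zeta(0,t)\,\de t\,.$$
The extensions $N^\e$ tend to $0$ in $L^2_{\rm loc}$ and have bounded energy. By \eqref{jac}, $J(N^\e)\,\de\x\rightharpoonup\pi\mathcal H^1_{|\Gamma}$ near the origin. By \eqref{Dext} and $\cD(N)=o(1)$, the measures $\frac12|\nabla N^\e|^2\,\de\x$ have the same limit.

Now $u^\e=a^\e+r^\e+N^\e$, and $a^\e+r^\e\to u_0^\e$ in $C^1$ near the origin. So the maps $u_k$ and their limit $u_0$ satisfy the assumptions of Theorem \ref{main2}. That theorem gives $\delta b\leq\delta\ell$, contrary to the choice of $\phi_*$. \qed

\appendix
\section{}

We prove here the two auxiliary facts used in Section \ref{secdata}.

\begin{lemma}\label{background}
There is an odd $2\pi$-periodic function $\phi_*\in C^5(\R)$ such that $u_*(x)=e^{i\phi_*(x_1)}$ is smooth and $1/2$-harmonic in $\{|x_1|<1\}$, and $\phi_*'(0)>\lambda_{u_*}(0)$.
\end{lemma}

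\begin{proof}
On functions of $x_1$, $\Lambda$ acts as the one dimensional half Laplacian. The map $\phi\mapsto e^{i\phi}\wedge\Lambda e^{i\phi}$ is smooth from odd periodic functions in $H^{7}$ to odd periodic functions in $H^{6}$. Its differential at $0$ is $\Lambda$, which is invertible between these spaces.

Let $h\not\equiv0$ be smooth, odd and $2\pi$-periodic, with $h\geq0$ on $(0,\pi)$ and $h=0$ on $(0,\pi)\setminus(1,2)$. For $s>0$ small, the inverse function theorem gives a solution $\phi_s=s\Lambda^{-1}h+O(s^2)$ of $e^{i\phi}\wedge\Lambda e^{i\phi}=sh$. The map $e^{i\phi_s}$ solves \eqref{eq} for $|x_1|<1$, and it is smooth there by \cite{DR1,MS}. Its Lagrange multiplier is $O(s^2)$, while
$$\phi_s'(0)=\frac s\pi\int_0^\pi h(y)\cot\frac y2\,\de y+O(s^2)\,.$$
The integral is positive, so we can take $\phi_*=\phi_s$ with $s$ small.
\end{proof}

\begin{lemma}\label{wall}
Let $m_\eps$ be bounded in $C^1(\R^2;\C)$ and supported in $D_3$. As $\eps\to0$, the functions $f_\eps:=m_\eps(v_\eps-1)$ are bounded in $H^{1/2}(\R^2)$, and $\|f_\eps\|+\cD(f_\eps)\to0$.
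\end{lemma}

\begin{proof}
The map $B_\eps(\x):=(z-i\eps|\x|)/(z+i\eps|\x|)$ extends $v_\eps$ to the half space. It is bounded by $1$, and it tends to $1$ almost everywhere. Since $|z+i\eps|\x||\geq(|z|+\eps|\x|)/\sqrt2$, we have
$$|\partial_{\bar z}B_\eps|+|\partial_tB_\eps|\leq\frac{C\eps}{|z|+\eps|t|}\,,\qquad|\nabla B_\eps|\leq\frac{C\eps|t|}{(|z|+\eps|t|)^2}+\frac{C\eps}{|z|+\eps|t|}\,.$$
On bounded sets, the square of the first bound has integral $O(\eps^2|\log\eps|)$, and the square of the second has integral $O(1)$. The lemma follows from the trace inequality and \eqref{Dext}, applied to $m_\eps(x)(B_\eps-1)$ multiplied by a cut-off function in $x_3$.
\end{proof}

\end{document}
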